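\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weyl's law for fractal measures in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of the problem $-\Delta u=\lambda u\mu$ in the plane, where $\mu$ is a singular measure. For fractal measures these eigenvalues were known to grow linearly, but their asymptotics remained open. First, we prove that if $\mu$ satisfies a Frostman condition and has a local dimension $d(x)$, then Weyl's law holds in logarithmic mean with constant $\frac1{2\pi}\int d\mu/d(x)$. In the second part, we prove Weyl's law itself for non-lattice conformal Gibbs measures. These include self-similar measures, possibly with overlaps, and the Hausdorff measure of hyperbolic Julia sets. An example shows that the non-lattice assumption cannot be dropped. The results hold in $\R^n$ for $(1-\Delta)^{n/2}$, and extend Connes' integration formula to nonrectifiable measures.
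\end{abstract}

\maketitle

\section{Introduction}

This article deals with the high frequencies of a membrane whose mass is carried by a fractal set. Let $\Omega\subset\R^2$ be a bounded domain and let $\mu$ be a positive Borel measure of total mass $|\mu|\in(0,\infty)$, with compact support in $\Omega$. The eigenvalues of the Dirichlet problem $-\Delta u=\lambda u\mu$ are
$$
\lambda_k(\mu)=\inf_E\ \sup_{u\in E\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2dx}{\int_\Omega u^2d\mu},\qquad k\ge1,
$$
where $E$ runs over the $k$-dimensional subspaces of $C_c^\infty(\Omega)$. We denote by $N_\mu(\lambda)$ the number of those which are less than $\lambda$.

We always assume the \emph{Frostman condition}: for some $A,a>0$,
\begin{equation}\tag{F}
\mu(B(x,r))\le Ar^a\qquad\text{for all $x$ and all $r>0$},
\end{equation}
where $B(x,r)$ is the open ball. It makes the spectrum discrete. We will also use the stronger \emph{reverse doubling condition}
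\begin{equation}\tag{R}
\mu(B(x,\eps r))\le A\eps^a\mu(B(x,r))\qquad\text{for $x\in\supp\mu$ and $0<\eps,r\le1$}.
\end{equation}
It holds, for instance, if $\mu$ is Ahlfors $d$-regular with $d>0$, which means that $\mu(B(x,r))\asymp r^d$ for $x\in\supp\mu$ and $r\le1$.

\smallskip

We begin with what is known. In dimension two, the order of growth of the eigenvalues is largely insensitive to the measure. The method of Korevaar \cite{Ko}, in the form given by Grigor'yan, Netrusov and Yau \cite{GNY}, yields $\lambda_k\le Ck$ for every non-atomic measure. The two-sided estimate $\lambda_k\asymp k$ was proved by Naimark and Solomyak \cite{NS} for self-similar measures, and by Triebel \cite{Tr} for Ahlfors regular ones. See \cite{RS} for weighted estimates, and \cite{KN} for the growth exponent of general measures.

Asymptotics are available in fewer cases. For a bounded density one has $N_\mu(\lambda)\sim|\mu|\lambda/4\pi$ (see \cite{BS}). For the length measure of a Lipschitz curve one has $N_\mu(\lambda)\sim|\mu|\lambda/2\pi$ \cite{RS}, and Rozenblum \cite{Ro} extended this to Ahlfors regular rectifiable sets. Berestycki and Wong \cite{BW} proved a Weyl law for the random Liouville measure of parameter $\gamma\in(0,2)$; in our normalization their constant is $|\mu|/(2\pi(2-\gamma^2/2))$. For a string with self-similar mass, Solomyak and Verbitsky \cite{SV} obtained asymptotics by the renewal method (see also \cite{KL}), with a coefficient which is not explicit.

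The works \cite{NS,Tr,RS,Ro} leave open the problem of the asymptotics for fractal measures in the plane. As far as we know, even the convergence of $\frac1{\log k}\sum_{j\le k}\lambda_j^{-1}$, which is measurability in the sense of Connes, was unknown for Ahlfors regular measures of non-integer dimension.

\smallskip

Our first theorem computes these sums. For real $k>0$, set
$$
r_k(x)=\sup\{r\le1:\mu(B(x,r))\le1/k\},\qquad
I(k)=\int\log\frac1{r_k(x)}\,d\mu(x).
$$
Recall that the \emph{local dimension} of $\mu$ at $x$ is $d(x)=\lim_{r\to0}\log\mu(B(x,r))/\log r$, when this limit exists.

\begin{thm}\label{main1}
Let $\mu$ satisfy {\rm (F)}.

\noindent{\rm (I)} There is a constant $C$ such that, for all large $k$,
$$
I\Big(\frac k{\log^2k}\Big)-C\le 2\pi\sum_{j\le k}\frac1{\lambda_j(\mu)}\le I(k\log^2k)+C.
$$
In particular, if $d(x)$ exists $\mu$-almost everywhere, then
\begin{equation}\label{mean}
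\lim_{k\to\infty}\frac1{\log k}\sum_{j\le k}\frac1{\lambda_j(\mu)}=\frac1{2\pi}\int\frac{d\mu(x)}{d(x)}.
\end{equation}

\noindent{\rm (II)} If $\mu$ satisfies {\rm (R)}, then $2\pi\sum_{j\le k}\lambda_j(\mu)^{-1}=I(k)+O(1)$. In particular, if $\mu$ is Ahlfors $d$-regular, then
$$
\sum_{j\le k}\frac1{\lambda_j(\mu)}=\frac{|\mu|}{2\pi d}\log k+O(1).
$$
\end{thm}

The three constants recalled above are those given by \eqref{mean} for $d=2$, $d=1$ and $d=2-\gamma^2/2$. Notice also that (I) gives a necessary and sufficient condition for measurability, namely the convergence of $I(k)/\log k$.

\smallskip

The second theorem removes the averaging.

\begin{thm}\label{main2}
One has
\begin{equation}\label{weyl}
N_\mu(\lambda)\sim\frac{|\mu|}{2\pi d}\,\lambda\qquad\text{as }\lambda\to\infty
\end{equation}
in each of the following cases.

\noindent{\rm (I)} $\mu=\sum_ip_i\,S_{i*}\mu$ is a self-similar probability measure, with positive weights $p_i$ and finitely many similarities $S_i$ of ratios $\rho_i<1$. The measures $S_{i*}\mu$ are mutually singular, and some ratio $\log p_i/\log p_j$ is irrational. Here $d=\sum p_i\log p_i/\sum p_i\log\rho_i$.

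\noindent{\rm (II)} $\mu$ is the $d$-dimensional Hausdorff measure on the Julia set $J\subset\Omega$ of a hyperbolic rational map of degree at least two, and $d=\dim_HJ$.

The same holds for $f\mu$ in place of $\mu$, with the same $d$, for every bounded measurable $f\ge0$ with $\int f\,d\mu>0$.
\end{thm}

Both cases follow from a statement on conformal Gibbs measures (Theorem \ref{gibbs}). The singularity assumption in (I) is weaker than the open set condition. It is equivalent to $\dim\mu=d$ \cite{FH}, and it holds for many systems with overlaps \cite{Ho}. For the remaining self-similar measures we only claim the averaged law \eqref{mean}. In fact \eqref{weyl} is false for some Cantor measures (Proposition \ref{cantor}).

\smallskip

The proofs only use the logarithmic singularity of the Green function, so they apply to the operator of critical order in any dimension. For a compactly supported measure $\mu$ on $\R^n$ and a bounded real function $f$, let $W(f\mu)$ be the operator on $L^2(\R^n)$ with quadratic form $\int f\,|(1-\Delta)^{-n/4}u|^2d\mu$. This is the model operator of \cite{RS,Ro}. We will show (Corollary \ref{connes}) that under (F), if $d(x)$ exists almost everywhere, every Dixmier trace satisfies
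\begin{equation}\label{dixmier}
\Tr_\omega W(f\mu)=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}\int\frac{f(x)}{d(x)}\,d\mu(x).
\end{equation}
This is Connes' formula \cite{Co} when $\mu$ is a smooth density, and Rozenblum's formula \cite{Ro} when $\mu$ is rectifiable.

\smallskip

Section \ref{sums} proves Theorem \ref{main1}, by cutting the kernel at the scale where balls have mass $1/k$. Section \ref{local} shows that the counting function is asymptotically local. It uses the piecewise polynomial approximation and the perturbation method of Birman and Solomyak \cite{BS}. In Section \ref{dynamics} we deduce that the limits of $N_\mu(\lambda)/\lambda$ are invariant under the dynamics. The argument is modelled on the computation of Krieger's ratio set \cite{Kr}, and replaces the renewal theorems of \cite{KL,La,SV}. The value of the limit then comes from Theorem \ref{main1}. Section \ref{examples} contains the examples.

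\section{Sums of eigenvalues of logarithmic kernels and proof of Theorem \ref{main1}}\label{sums}

From now on $\mu$ is a nonzero compactly supported measure on $\R^n$ satisfying (F). We define $r_k$ and $I$ as above, and put $\ell(x,k)=-\log r_k(x)$. The letter $C$ denotes constants which depend only on $n$, $\mu$ and the kernel under consideration.

For a compact self-adjoint operator $K$, we write $\tau_1\ge\tau_2\ge\cdots$ for its positive eigenvalues, completed by zeros if necessary, and $s_k(K)$ for its singular values. We set
$$
\Sigma_k(K)=\tau_1+\dots+\tau_k,\qquad N(K,\lambda)=\#\{j:\tau_j>1/\lambda\}.
$$
We call a self-adjoint operator $K$ on $L^2(\mu)$ \emph{logarithmic with coefficient} $\kappa>0$ if it differs by a trace class operator from the operator with kernel $-\kappa\log|x-y|$.

\begin{thm}\label{general}
Let $K$ be logarithmic with coefficient $\kappa$.

\noindent{\rm (I)} For all large $k$, one has $I(k/\log^2k)-C\le\kappa^{-1}\Sigma_k(K)\le I(k\log^2k)+C$. If $d(x)$ exists almost everywhere, then $\Sigma_k(K)/\log k\to\kappa\int d\mu/d$.

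\noindent{\rm (II)} If $\mu$ satisfies {\rm (R)}, then $\Sigma_k(K)=\kappa I(k)+O(1)$.
\end{thm}

The following lemma shows that a smooth change of the kernel is harmless.

\begin{lem}\label{smooth}
Let $\Theta$ be a smooth function on $\R^n\times\R^n$ and let $\nu$ be a finite measure on $[0,1]^n$. The operator with kernel $\Theta$ on $L^2(\nu)$ satisfies $s_i\le C|\nu|\,i^{-4}$, where $C$ depends only on $\Theta$.
\end{lem}

\begin{proof}
Divide the cube into $M^n$ equal cubes. On each of them, replace $\Theta(x,\cdot)$ by its Taylor polynomial of degree $4n-1$. The new operator has rank at most $CM^n$. The kernel has changed by at most $CM^{-4n}$, so the operator has changed by at most $C|\nu|M^{-4n}$ in norm.
\end{proof}

After a cut-off and a dilation, it follows that every kernel which is smooth near $\supp\mu\times\supp\mu$ is of trace class.

Theorem \ref{main1} is now a special case of Theorem \ref{general}. Indeed, let $\gamma:H^1_0(\Omega)\to L^2(\mu)$ be the trace map. The numbers $1/\lambda_k(\mu)$ are the positive eigenvalues of $\gamma^*\gamma$, hence of $\gamma\gamma^*$. The kernel of $\gamma\gamma^*$ is the Green function of $\Omega$, which is $-\frac1{2\pi}\log|x-y|$ plus a smooth function. Finally, for a $d$-regular measure, $\ell(x,k)=d^{-1}\log k+O(1)$ uniformly on the support.

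\smallskip

We now choose a convenient model. Let $\psi\ge0$ be a smooth radial function with support in $B(0,1/2)$ and $\int\psi^2=1$. Put $\phi=\psi*\psi$ and
$$
\Phi(x)=\int_{1/2}^1\phi(x/r)\frac{dr}r,\qquad L(x)=\sum_{j\ge0}\Phi(2^jx)=\int_0^1\phi(x/r)\frac{dr}r .
$$
The function $\Phi$ is smooth, positive definite and supported in $B(0,1)$, with $\Phi(0)=\log2$. Moreover
$$
L(x)+\log|x|=\mathrm{const}+\int_0^1(1-\phi(tx))\frac{dt}t
$$
is smooth. Let $T_j\ge0$ be the operator on $L^2(\mu)$ with kernel $\Phi(2^j(x-y))$, and let $T=\sum_{j\ge0}T_j$.

The half-open dyadic cubes of side $2^{-j}$, $j\ge0$, are said to be of generation $j$. We write $Q_j(x)$ for the one containing $x$, and $Q^*$ for the union of $Q$ and its $3^n-1$ neighbours. Colour the cubes of generation $j$ with $2^n$ colours, according to their position modulo $2$. Distinct cubes of the same colour do not interact through $T_j$. The Cauchy--Schwarz inequality over the colours therefore gives
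\begin{equation}\label{colour}
0\le T_j\le2^n\sum_Q1_QT_j1_Q,\qquad \|1_QT_j1_Q\|\le\Tr(1_QT_j1_Q)=\mu(Q)\log2 .
\end{equation}
By (F), the series defining $T$ converges in norm. Thus $T$ is compact, nonnegative, and logarithmic with coefficient $1$. A trace class perturbation changes $\Sigma_k$ by at most its trace norm, so it is enough to prove Theorem \ref{general} for $T$.

Fix $t>0$. We call a cube $Q$ \emph{heavy} if $\mu(Q^*)>t$, and \emph{light} otherwise. The parent of a heavy cube is heavy. By (F), the number $H(t)$ of heavy cubes is finite. Let $J(x)$ be the number of heavy cubes which contain $x$. Since $B(x,2^{-j})\subset Q_j(x)^*\subset B(x,3\sqrt n\,2^{-j})$, we have
\begin{equation}\label{depth}
|J(x)\log2-\ell(x,1/t)|\le C.
\end{equation}

\begin{lem}\label{lower}
If $k\ge2^nH(t)+C$, then $\Sigma_k(T)\ge I(1/t)-C$.
\end{lem}

\begin{proof}
The maximal light cubes of positive mass form a partition up to a null set. There are at most $2^nH(t)+C$ of them, and the functions $e_Q=\mu(Q)^{-1/2}1_Q$ are orthonormal. If such a cube has generation $j$, then $J=j$ on $Q$ and $L(x-y)\ge j\log2-C$ on $Q\times Q$. Hence
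$$
\Sigma_k(T)\ge\sum_Q\langle Te_Q,e_Q\rangle\ge\int(J\log2-C)\,d\mu,
$$
and we conclude by \eqref{depth}.
\end{proof}

For the upper bound, let $P_j$ be the indicator of the union of the heavy cubes of generation $j$, and $P_j'=1-P_j$. Write $T=U+V+X+X^*$, where
$$
U=\sum_jP_jT_jP_j,\qquad V=\sum_jP_j'T_jP_j',\qquad X=\sum_jP_jT_jP_j'.
$$
From \eqref{colour} and \eqref{depth} we obtain
\begin{equation}\label{UV}
\Tr U=I(1/t)+O(1),\qquad 0\le V\le2^n\sum_{Q\ \rm light}\mu(Q)1_Q .
\end{equation}

\noindent\emph{Proof of part {\rm (I)} of Theorem \ref{general}.}
Let $t\le1/2$. By (F), heavy cubes occur in at most $C\log(1/t)$ generations, and each generation contains at most $3^n|\mu|/t$ of them. For large $k$, Lemma \ref{lower} therefore applies with $t=k^{-1}\log^2k$. This proves the lower bound.

By (F) again, $\Tr U\le C\log(1/t)$ and
$$
\|V\|\le C\sum_{j\ge0}\min(t,2^{-aj})\le Ct\log(1/t).
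$$
Since each $T_j$ is nonnegative, $T\le(1+\eps)U+(1+\eps^{-1})V$ for every $\eps>0$. Thus
$$
\Sigma_k(T)\le(1+\eps)\Tr U+k(1+\eps^{-1})\|V\|.
$$
The upper bound follows by taking $\eps=1/\log k$ and $t=1/(k\log^2k)$.

Finally, let $x\in\supp\mu$. Then $r_k(x)\to0$, and for large $k$ one has $\mu(B(x,r_k))\le1/k<\mu(B(x,2r_k))$. Hence $\ell(x,k)/\log k\to1/d(x)$ whenever $d(x)$ exists. This ratio is uniformly bounded by (F), and the last assertion follows by dominated convergence. \qed

\smallskip

Assume now (R). For $x\in\supp\mu$, it gives
\begin{equation}\label{lip}
0\le\ell(x,e^vk)-\ell(x,k)\le C(1+v)\qquad(k>0,\ v\ge0).
\end{equation}
It also shows that the nonincreasing sequence $b_j(x)=\mu(Q_j(x)^*)$ satisfies $b_{j+i}\le C2^{-ai}b_j$. Summing geometric series, we get, for all $t>0$,
\begin{equation}\label{geom}
\sum_{j:\,b_j(x)\le t}b_j(x)\le Ct,\qquad \sum_{j:\,b_j(x)>t}\Big(\frac t{b_j(x)}\Big)^{1/2}\le C.
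\end{equation}

\begin{lem}\label{count}
Under {\rm (R)}, one has $\sum_{Q\ \rm heavy}(\mu(Q^*)/t)^{1/2}\le C/t$. In particular, $H(t)\le C/t$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the finite set of cubes with $\mu(Q)>3^{-n}t$, and let $Z=\sum_{Q\in\mathcal G}\mu(Q)^{1/2}$. Suppose that $Q$ is heavy or belongs to $\mathcal G$. Among the $3^n$ cubes which make up $Q^*$, choose one of largest mass, say $Q'$. Then $Q'\in\mathcal G$ and $\mu(Q^*)\le3^n\mu(Q')$. The map $Q\mapsto Q'$ is at most $3^n$-to-one, so the sum of $\mu(Q^*)^{1/2}$ over all these cubes $Q$ is at most $CZ$.

By the Cauchy--Schwarz inequality and \eqref{geom}, applied with $3^{-n}t$ in place of $t$,
$$
Z^2\le\sum_{Q\in\mathcal G}\frac{\mu(Q)}{\mu(Q^*)^{1/2}}\cdot\sum_{Q\in\mathcal G}\mu(Q^*)^{1/2}\le Ct^{-1/2}\cdot Z.
$$
Thus $Z\le Ct^{-1/2}$, which proves the lemma.
\end{proof}

\noindent\emph{Proof of part {\rm (II)} of Theorem \ref{general}.}
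By Lemma \ref{count}, we can apply Lemma \ref{lower} with $t=C/k$. Together with \eqref{lip}, this gives $\Sigma_k(T)\ge I(k)-C$.

For the converse, take $t=1/k$. By \eqref{UV} and \eqref{geom}, $\|V\|\le Ct$. The operator $X$ is the sum of the blocks $1_QT_j1_{Q'}$, where $Q$ is heavy and $Q'$ is a light neighbour of $Q$. The trace norm of such a block is at most the product of the Hilbert--Schmidt norms of $1_QT_j^{1/2}$ and $T_j^{1/2}1_{Q'}$. It is therefore at most $(\mu(Q)\mu(Q'))^{1/2}\le(t\mu(Q^*))^{1/2}$. Lemma \ref{count} gives $\|X\|_1\le C$, and so
$$
\Sigma_k(T)\le\Tr U+k\|V\|+2\|X\|_1\le I(k)+C.\qed
$$

We close this section with the proof of \eqref{dixmier}.

\begin{cor}\label{connes}
Let $\mu$ satisfy {\rm (F)} and have a local dimension almost everywhere. Then \eqref{dixmier} holds for every bounded real Borel function $f$ and every Dixmier trace.
\end{cor}

\begin{proof}
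By linearity we may assume $f\ge0$. The measure $f\mu$ satisfies (F). By the differentiation theorem, its local dimension is $d(x)$ at $f\mu$-almost every $x$. The positive eigenvalues of $W(f\mu)$ are those of the operator on $L^2(f\mu)$ whose kernel is that of $(1-\Delta)^{-n/2}$, namely
$$
\frac{\kappa_n}2\int_0^\infty e^{-t}e^{-|x-y|^2/4t}\frac{dt}t,\qquad \kappa_n=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}.
$$
The integral over $t>1$ is smooth. On $(0,1)$, replacing $e^{-t}$ by $1$ adds a continuous positive definite kernel, which is of trace class. What remains is $-\kappa_n\log|x-y|$ plus a smooth function. The operator is thus logarithmic with coefficient $\kappa_n$, and Theorem \ref{general} (I) applies.
\end{proof}

\section{Locality of the counting function}\label{local}

In this section $\mu$ satisfies (R).

\begin{prop}\label{weak}
For every Borel set $E$ and every $\lambda>0$,
$$
N(1_ET1_E,\lambda)\le C\mu(E)^{1/4}\lambda .
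$$
If $E$ and $E'$ are disjoint Borel sets, then $s_k(1_ET1_{E'})=o(1/k)$.
\end{prop}

\begin{proof}
Fix $t>0$. For a cube $Q$ of generation $j$, put
$$
A_Q=1_{Q\cap E}T_j1_{Q\cap E},\qquad\alpha_Q=\mu(Q\cap E)/t,\qquad\beta_Q=\mu(Q^*)/t .
$$
By \eqref{colour}, $1_ET1_E\le2^n\sum_QA_Q$. If $Q$ is light, we use $A_Q\le t\beta_Q1_Q$. If $Q$ is heavy, Lemma \ref{smooth} and a dilation give $\tau_i(A_Q)\le Ct\alpha_Q\,i^{-4}$. In that case we remove from $A_Q$ its first $\lfloor(\alpha_Q\beta_Q)^{1/4}\rfloor$ eigenvalues, and the remainder is at most $Ct\beta_Q^{-1}1_Q$.

By \eqref{geom}, the light terms and the remainders add up to an operator of norm at most $Ct$. By H\"older's inequality, \eqref{geom} and Lemma \ref{count}, the total rank removed is at most
$$
\sum_{Q\ \rm heavy}(\alpha_Q\beta_Q)^{1/4}\le\Big(\sum_{Q\ \rm heavy}\alpha_Q\beta_Q^{-1/2}\Big)^{1/4}\Big(\sum_{Q\ \rm heavy}\beta_Q^{1/2}\Big)^{3/4}\le\frac{C\mu(E)^{1/4}}t .
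$$
Since $t$ is arbitrary, the first assertion follows. It can be rewritten as $s_k(1_ET^{1/2})\le C\mu(E)^{1/8}k^{-1/2}$.

For the second assertion, choose compact sets $D\subset E$ and $D'\subset E'$ with $\mu(E\setminus D)<\delta$ and $\mu(E'\setminus D')<\delta$. Only finitely many $T_j$ contribute to $1_DT1_{D'}$, so this operator is of trace class. The difference between $1_ET1_{E'}$ and $1_DT1_{D'}$ is $1_{E\setminus D}T1_{E'}+1_DT1_{E'\setminus D'}$. The Ky Fan inequalities for sums and products show that its singular values are at most $C\delta^{1/8}/k$. Hence $\limsup k\,s_k(1_ET1_{E'})\le C\delta^{1/8}$ for every $\delta>0$.
\end{proof}

In particular, $\tau_k(T)\le C/k$. Combining this with Theorem \ref{general} (II) and \eqref{lip}, we obtain, for $\lambda\ge1$,
\begin{equation}\label{riesz}
\int_0^\lambda N(T,u)\frac{du}{u^2}=\sum_j\Big(\tau_j-\frac1\lambda\Big)_+=\Sigma_{\lfloor\lambda\rfloor}(T)+O(1)=I(\lambda)+O(1).
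\end{equation}
We also recall a consequence of Weyl's inequalities. If $K,K'$ are compact and self-adjoint, and $s_k(K-K')=o(1/k)$, then
\begin{equation}\label{perturb}
N(K,\lambda)\le N(K',(1+\eps)\lambda)+o(\lambda)\qquad\text{for every }\eps>0.
\end{equation}

By a \emph{conformal map} we mean an injective smooth map, defined on an open subset of $\R^n$, whose differential is everywhere a nonzero multiple of an isometry. We denote the norm of the differential by $|S'|$. For such a map, the function
\begin{equation}\label{quotient}
(x,y)\longmapsto\log\frac{|Sx-Sy|}{|x-y|}
\end{equation}
extends smoothly across the diagonal. For $n=1$ this is a property of difference quotients. The same is true for $n=2$, where $S$ is locally holomorphic or antiholomorphic. For $n\ge3$, the map $S$ is locally M\"obius, so that $|Sx-Sy|^2=|S'(x)||S'(y)||x-y|^2$ near the diagonal.

\smallskip

For a bounded Borel function $f\ge0$, write $N(f,\lambda)=N(f^{1/2}Tf^{1/2},\lambda)$. This is the counting function of the kernel $L(x-y)$ on $L^2(f\mu)$. Fix a sequence $\lambda_i\to\infty$ and a free ultrafilter $\mathcal U$, and define
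\begin{equation}\label{defF}
F(f)=\lim_{\eps\downarrow0}\ \lim_{\mathcal U}\frac{N(f,(1+\eps)\lambda_i)}{\lambda_i}.
\end{equation}

\begin{lem}\label{functional}
The functional $F$ has the following properties.

\noindent{\rm a)} It is nondecreasing, $c\mapsto F(cf)$ is right continuous on $(0,\infty)$, and $F(c1_E)\le Cc\,\mu(E)^{1/4}$.

\noindent{\rm b)} If $ff'=0$, then $F(f+f')=F(f)+F(f')$.

\noindent{\rm c)} If $S$ is conformal near $\supp(f\mu)$ and $S_*(f\mu)=f'\mu$ with $f'$ bounded, then $F(f')=F(f)$.
\end{lem}

\begin{proof}
The operator $f^{1/2}Tf^{1/2}$ has the same positive eigenvalues as $T^{1/2}fT^{1/2}$, which gives monotonicity. The rest of a) follows from $N(cf,\lambda)=N(f,c\lambda)$ and Proposition \ref{weak}. In b), the off-diagonal blocks have singular values $o(1/k)$ by Proposition \ref{weak}, and we use \eqref{perturb} in both directions. In c), the operator associated with $f'\mu$ is unitarily equivalent to the one with kernel $L(Sx-Sy)$ on $L^2(f\mu)$. This kernel differs from $L(x-y)$ by a smooth function, so \eqref{perturb} applies again.
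\end{proof}

By a) and b), for every $s\in\R$ the set function
$$
\nu_s(E)=F(e^s1_E)
$$
is a finite measure, absolutely continuous with respect to $\mu$.

\section{Weyl's law for conformal Gibbs measures}\label{dynamics}

Let $(Y,\sigma)$ be a topologically mixing one-sided subshift of finite type on at least two letters. We write $[w]$ for the cylinder defined by an admissible word $w$. Let $m$ be the invariant Gibbs probability measure of a H\"older potential. We use the following standard facts \cite{Bo,PU}. The measure $m$ is mixing, non-atomic and of full support. There is a H\"older function $g$ such that
\begin{equation}\label{jac}
dm(a\omega)=e^{-g(a\omega)}dm(\omega)
\end{equation}
whenever $a\omega$ is admissible. Finally, $h=\int g\,dm>0$ is the entropy of $m$.

Put $g_p=g+g\circ\sigma+\dots+g\circ\sigma^{p-1}$. We say that $m$ is \emph{non-lattice} if the numbers $g_q(\omega)$, where $q\ge1$ and $\sigma^q\omega=\omega$, generate a dense subgroup of $\R$.

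Suppose that a nonempty compact set $X_a\subset\R^n$ is given for each letter $a$. Suppose also that for each admissible pair $ab$ we have a map $S_{ab}$, conformal near $X_b$, such that $S_{ab}(X_b)\subset X_a$ and
$$
|S_{ab}x-S_{ab}y|\le\rho|x-y|\qquad(x,y\in X_b),
$$
where $\rho<1$. These data define a continuous map $\pi:Y\to\R^n$ with $\pi[a]\subset X_a$ and $\pi(\omega)=S_{\omega_0\omega_1}(\pi(\sigma\omega))$. We call $\mu=\pi_*m$ a \emph{conformal Gibbs measure} if $\pi$ is injective on a Borel set of full measure. In that case we identify $(Y,m)$ with $(\R^n,\mu)$. The Lyapunov exponent is
$$
\chi=-\int\log|S'_{\omega_0\omega_1}(\pi(\sigma\omega))|\,dm(\omega).
$$

\begin{thm}\label{gibbs}
Let $\mu$ be a non-lattice conformal Gibbs measure and let $f\ge0$ be a bounded Borel function. Every logarithmic operator $K$ on $L^2(f\mu)$, with coefficient $\kappa$, satisfies
$$
\lim_{\lambda\to\infty}\frac{N(K,\lambda)}\lambda=\kappa\,\frac\chi h\int f\,d\mu .
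$$
\end{thm}

We need two geometric lemmas. For a word $w=w_0\dots w_p$, put $S_w=S_{w_0w_1}\circ\dots\circ S_{w_{p-1}w_p}$. The function \eqref{quotient} associated with $S_{ab}$ is Lipschitz on $X_b\times X_b$. Summing it along orbits and using the contraction, we get
\begin{equation}\label{dist}
C^{-1}|S_w'(z)|\,|x-y|\le|S_wx-S_wy|\le C|S_w'(z)|\,|x-y|\qquad(x,y,z\in X_{w_p}).
\end{equation}
In the same way, $g_p$ varies by at most $C$ on $[w]$. Both constants are independent of $w$.

\begin{lem}\label{reverse}
A conformal Gibbs measure satisfies {\rm (R)}.
\end{lem}

\begin{proof}
Let $r\le1$, and let $\delta_w$ be the maximum of $|S'_w|$ on $X_{w_p}$. Stop each sequence at the first word $w$ for which $\delta_w\le c_0r$, where $c_0$ is a small constant. This partitions $Y$ into cylinders $[w]$ with $\delta_w\asymp r$ and $\operatorname{diam}\pi[w]\le r/2$.

Let $\eps\le1/2$ and suppose that $\pi[w]$ meets $B(x,\eps r)$. Then $\pi[w]\subset B(x,r)$. Moreover, \eqref{jac} and \eqref{dist} give
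$$
m\big([w]\cap\pi^{-1}B(x,\eps r)\big)\le C\,m[w]\,\sup_y\mu(B(y,C\eps)).
$$
Since $\mu$ has no atoms, the supremum tends to $0$ with $\eps$. Summing over $w$, we find a fixed $\eps$ such that $\mu(B(x,\eps r))\le\frac12\mu(B(x,r))$ for all $x$ and all $r\le1$. Iterating gives (R).
\end{proof}

The next lemma controls the increments of $I$. As in \cite{FH}, a maximal function takes the place of a separation condition.

\begin{lem}\label{increments}
As $p\to\infty$,
$$
\limsup_{k\to\infty}\big|I(k)-I(e^{-ph}k)-p\chi\big|=o(p).
$$
\end{lem}

\begin{proof}
Fix $p$. Below, $C$ is independent of $p$, while $C_p$ may depend on it. For $\omega\in Y$, put
$$
w=\omega_0\dots\omega_p,\quad b=\omega_p,\quad x=\pi(\omega),\quad y=\pi(\sigma^p\omega),\quad\chi_p=-\log|S_w'(y)|.
$$
Then $x=S_wy$ and $\int\chi_p\,dm=p\chi$. Let $\mu_w$ and $\mu_b$ be the images under $\pi$ of $m|_{[w]}$ and $m|_{[b]}$. By \eqref{jac} and \eqref{dist}, for all $r>0$,
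\begin{equation}\label{balls}
C^{-1}\mu_b\big(B(y,C^{-1}e^{\chi_p}r)\big)\le e^{g_p(\omega)}\mu_w(B(x,r))\le C\mu_b\big(B(y,Ce^{\chi_p}r)\big).
\end{equation}
Consider the ratios
$$
\frac{\mu(B(x,r))}{\mu_w(B(x,r))}\qquad\text{and}\qquad\frac{\mu(B(y,r))}{\mu_b(B(y,r))},
$$
and let $M(\omega)\ge1$ be the supremum of both over $r>0$. Since $\pi$ is almost everywhere injective, $\mu_w$ and $\mu_b$ are restrictions of $\mu$ to Borel sets. By the differentiation theorem, both ratios therefore tend to $1$ as $r\to0$, for almost every $\omega$. The Besicovitch covering theorem gives $m\{M>R\}\le C_p/R$, so $\log M$ is integrable (see \cite[Chapter 2]{Ma} for both theorems).

We can thus replace $\mu_w$ and $\mu_b$ by $\mu$ in \eqref{balls}, at the cost of a factor $M(\omega)$, or of a factor $2$ when $r$ is small enough. Set
$$
D_k(\omega)=\ell(x,k)-\ell(y,e^{-g_p(\omega)}k)-\chi_p .
$$
The definition of $r_k$ and \eqref{lip} then give, for almost every $\omega$,
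$$
\sup_k|D_k|\le C_p+C\log M,\qquad\limsup_{k\to\infty}|D_k|\le C.
$$
By Fatou's lemma, $\limsup_k\int|D_k|\,dm\le C$. Using \eqref{lip} once more,
$$
|\ell(y,e^{-g_p(\omega)}k)-\ell(y,e^{-ph}k)|\le C\big(1+|g_p(\omega)-ph|\big).
$$
By the ergodic theorem, the integral of the right-hand side is $o(p)$. Since both $x$ and $y$ have distribution $\mu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
By Lemma \ref{reverse}, the results of Section \ref{local} apply. Define $F$ by \eqref{defF}, with an arbitrary sequence $\lambda_i\to\infty$ and an arbitrary free ultrafilter.

\smallskip
\noindent\emph{First step: $\nu_s=e^s\nu_0$ for all $s$.}
Let $u$ be a word of length $q$ such that $u^\infty=uuu\dots$ belongs to $Y$. Put $\theta=g_q(u^\infty)$ and $E_j=[u^j]$. Let $\eps>0$. Since $g$ is H\"older, we can fix $j$ so large that
$$
|g_q(uz)-\theta|+|g_p(wuz)-g_p(wz)|\le\eps
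$$
for every $z\in E_j$ and every word $w$, of any length $p$, such that $wu$ is admissible.

The maps $z\mapsto wz$ and $z\mapsto wuz$ send $E_j$ onto $[wu^j]$ and $[wu^{j+1}]$. Both are induced by conformal maps. By \eqref{jac} and Lemma \ref{functional} c),
\begin{align*}
\nu_s[wu^j]&=F\big(e^{s-g_p(w\,\cdot)}1_{E_j}\big),\\
\nu_s[wu^{j+1}]&=F\big(e^{s-g_p(wu\,\cdot)-g_q(u\,\cdot)}1_{E_j}\big).
\end{align*}
The monotonicity of $F$ now gives
$$
\nu_{s+\theta-\eps}[wu^{j+1}]\le\nu_s[wu^j]\le\nu_{s+\theta+\eps}[wu^{j+1}].
$$

Fix a cylinder $D$, sum these inequalities over the words $w$ of length $p$ with $[w]\subset D$, and let $p\to\infty$. Since $m$ is mixing, $\nu(D\cap\sigma^{-p}E)\to\nu(D)m(E)$ for every finite measure $\nu\ll m$. Moreover $m(E_{j+1})/m(E_j)$ lies between $e^{-\theta-\eps}$ and $e^{-\theta+\eps}$. We obtain
$$
e^{-\theta-\eps}\nu_{s+\theta-\eps}(D)\le\nu_s(D)\le e^{-\theta+\eps}\nu_{s+\theta+\eps}(D).
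$$
Replace $s$ by $s+\eps$ in the first inequality and let $\eps\to0$ in both. Right continuity gives $\nu_{s+\theta}(D)=e^\theta\nu_s(D)$.

By the non-lattice assumption, the right continuous function $s\mapsto e^{-s}\nu_s(D)$ has a dense group of periods. It is therefore constant. Since cylinders determine a measure, $\nu_s=e^s\nu_0$.

\smallskip
\noindent\emph{Second step: $F(f)=c\int f\,d\mu$ for some constant $c$.}
By the first step and additivity, $F(f)=\int f\,d\nu_0$ for simple functions. By monotonicity, this extends to all bounded $f\ge0$. Write $\nu_0=v\,m$. For a Borel set $E\subset[ab]$, Lemma \ref{functional} c) and \eqref{jac} give
$$
\int_Ev\,dm=F\big(e^{-g(a\,\cdot)}1_{\sigma E}\big)=\int_{\sigma E}e^{-g(a\omega)}v(\omega)\,dm(\omega)=\int_Ev\circ\sigma\,dm .
$$
Hence $v=v\circ\sigma$, and $v$ is a constant $c$ by ergodicity. In particular $s\mapsto F(e^sf)$ is continuous, so the limit in $\eps$ can be omitted from \eqref{defF}:
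\begin{equation}\label{limit}
\lim_{\mathcal U}\frac{N(f,e^s\lambda_i)}{e^s\lambda_i}=c\int f\,d\mu\qquad\text{for all }s\in\R.
\end{equation}

\smallskip
\noindent\emph{Third step: $c=\chi/h$.}
The counting function is monotone, so \eqref{limit} holds uniformly for $s$ in a bounded interval. Taking $f=1$, we get
$$
\lim_{\mathcal U}\int_{e^{-ph}\lambda_i}^{\lambda_i}N(T,u)\frac{du}{u^2}=c\,ph .
$$
By \eqref{riesz}, this integral differs from $I(\lambda_i)-I(e^{-ph}\lambda_i)$ by at most a constant independent of $p$. Lemma \ref{increments} then gives $|c\,ph-p\chi|\le C+o(p)$, so that $c=\chi/h$.

The limit \eqref{limit} thus depends neither on the sequence nor on the ultrafilter. Hence $N(f,\lambda)/\lambda\to(\chi/h)\int f\,d\mu$. The statement for a general logarithmic operator follows from \eqref{perturb}.
\end{proof}

\section{Self-similar measures, Julia sets and a lattice example}\label{examples}

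We now deduce Theorem \ref{main2} from Theorem \ref{gibbs}, applied to the Green operator of $\Omega$. We then show that some arithmetic assumption is needed.

\subsection{Self-similar measures}
Take the full shift with the Bernoulli measure of weights $p_i$. Let $S_{ab}=S_a$, and let every $X_a$ be the attractor. Since the measures $S_{i*}\mu$ are mutually singular, the point $\pi(\omega)$ almost surely determines $\omega_0$. It then determines $\pi(\sigma\omega)$, and by induction all of $\omega$. So $\mu$ is a conformal Gibbs measure, with
$$
g(\omega)=-\log p_{\omega_0},\qquad h=-\sum p_i\log p_i,\qquad\chi=-\sum p_i\log\rho_i .
$$
The fixed points of $\sigma$ give the periods $-\log p_i$, which generate a dense subgroup. This proves part (I).

\subsection{Hyperbolic Julia sets}
Let $R$ be a hyperbolic rational map with Julia set $J\subset\Omega$ of dimension $d$. We use the following facts from the thermodynamic formalism (see \cite{PU}). After passing to an iterate of $R$, a Markov partition of small diameter gives a mixing subshift and a coding $\pi$ as in Section \ref{dynamics}. The maps $S_{ab}$ are inverse branches, and the fibres of $\pi$ have bounded cardinality. For the Gibbs measure $m$ of the potential $-d\log|R'|$, the coding is almost everywhere injective and $g$ is cohomologous to $d\log|R'|$, so that $h=d\chi$. The Hausdorff measure on $J$ has a bounded density with respect to $\pi_*m$.

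Suppose that $R$ is not M\"obius conjugate to a monomial $z^{\pm q}$. Oh and Winter \cite{OW} proved that the number of primitive periodic orbits in $J$ whose multiplier has modulus less than $t$ is then asymptotic to $\operatorname{Li}(t^d)$. If $m$ were lattice, the logarithms of all these moduli would lie in a discrete subgroup of $\R$, because the fibres of $\pi$ are bounded. The counting function of the orbits would then be constant between consecutive terms of a geometric sequence, which contradicts these asymptotics. So Theorem \ref{gibbs} applies.

If $R$ is conjugate to a monomial, then $J$ is a circle, $d=1$, and the statement is the known law for curves \cite{RS}. This proves part (II).

\subsection{Failure of Weyl's law for thin Cantor sets}
For $r\le1/4$, let $\mu_r$ be the self-similar measure with equal weights associated with $x\mapsto rx$ and $x\mapsto rx+1-r$. We regard it as a measure on a segment $[0,1]\subset\Omega$. It is Ahlfors regular, so Theorem \ref{main1} (II) applies to it.

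\begin{prop}\label{cantor}
If $r$ is small enough, $N_{\mu_r}(\lambda)/\lambda$ has no limit as $\lambda\to\infty$.
\end{prop}

\begin{proof}
Let $K$ be the operator with kernel $-\log|x-y|$ on $L^2(\mu_r)$. By \eqref{perturb}, it is enough to show that $k\tau_k(K)$ does not converge. In this proof $C$ is independent of $r$. Put $\Lambda=\log(1/r)$, and let $\mathbb E_i$ be the conditional expectation on the $2^i$ cylinders of length $i$.

If the codes of $x$ and $y$ agree in exactly $i$ initial letters, then $|x-y|=r^i|x'-y'|$, where $x',y'$ are the shifted points and $1-2r\le|x'-y'|\le1$. Hence
$$
K=\Lambda G+B,\qquad G=\sum_{i\ge1}2^{-i}\mathbb E_i,\qquad B=\sum_{i\ge0}B_i,
$$
where $B_i$ has kernel $-\log|x'-y'|$ on such pairs and $0$ elsewhere. The eigenvalues of $G$ are $\tau_k(G)=2^{1-j}$ for $2^{j-1}<k\le2^j$.

The Schur test gives $\|B_i\|\le Cr2^{-i}$. For $i<j$, the kernel of $B_i$ varies by at most $Cr^{j-i}$ when $y$ moves in a cylinder of length $j$, so $\|B_i(1-\mathbb E_j)\|\le C2^{-i}r^{j-i}$. Summing over $i$, we get $\|B(1-\mathbb E_j)\|\le Cr2^{-j}$. Thus $s_k(B)\le Cr/k$ for all $k$. For $j\ge3$, Weyl's inequalities now give
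$$
k\tau_k(K)\le\tfrac54\Lambda+Cr\quad\text{for }k=5\cdot2^{j-3},\qquad
k\tau_k(K)\ge\tfrac74\Lambda-Cr\quad\text{for }k=7\cdot2^{j-3}.
$$
For small $r$, these two bounds exclude convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} N. Berestycki and M. D. Wong, \emph{Weyl's law in Liouville quantum gravity}, arXiv:2307.05407.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, Amer. Math. Soc. Transl. (2) 114, 1980.

\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Co} A. Connes, \emph{The action functional in non-commutative geometry}, Comm. Math. Phys. 117 (1988).

\bibitem{FH} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. 62 (2009).

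\bibitem{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX, International Press, 2004.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).

\bibitem{KN} M. Kesseb\"ohmer and A. Niemann, \emph{Spectral dimensions of Krein--Feller operators in higher dimensions}, preprint, 2022.

\bibitem{KL} J. Kigami and M. L. Lapidus, \emph{Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys. 158 (1993).

\bibitem{Ko} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993).

\bibitem{Kr} W. Krieger, \emph{On the Araki--Woods asymptotic ratio set and non-singular transformations of a measure space}, in Lecture Notes in Math. 160, Springer, 1970.

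\bibitem{La} S. P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989).

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{NS} K. Naimark and M. Solomyak, \emph{The eigenvalue behaviour for the boundary value problems related to self-similar measures on $\R^d$}, Math. Res. Lett. 2 (1995).

\bibitem{OW} H. Oh and D. Winter, \emph{Prime number theorems and holonomies for hyperbolic rational maps}, Invent. Math. 208 (2017).

\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge University Press, 2010.

\bibitem{Ro} G. Rozenblum, \emph{Eigenvalues of singular measures and Connes' noncommutative integration}, J. Spectr. Theory 12 (2022).

\bibitem{RS} G. Rozenblum and E. Shargorodsky, \emph{Eigenvalue estimates and asymptotics for weighted pseudodifferential operators with singular measures in the critical case}, in Partial differential equations, spectral theory, and mathematical physics, EMS Press, 2021.

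\bibitem{SV} M. Solomyak and E. Verbitsky, \emph{On a spectral problem related to self-similar measures}, Bull. London Math. Soc. 27 (1995).

\bibitem{Tr} H. Triebel, \emph{Fractals and spectra}, Birkh\"auser, 1997; \emph{The structure of functions}, Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
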